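\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\Aind}{A_{\mathrm{ind}}}
\newcommand{\Ash}{A_{\mathrm{sh}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Wit}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\crefname{observation}{Observation}{Observations}
\crefname{conjecture}{Conjecture}{Conjectures}

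\title{Collision Detection is Instance $\widetilde{\mathrm{O}}$ptimal\\
on Every Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many queries can one save, when searching for a collision in a function
$f\colon[n]\to[n]$, by knowing the graph of $f$ up to the names of its
vertices? Ben-Eliezer, Grossman, and Naor [ICALP'25] showed that the saving
can be a factor of $\Omega(\log n)$, and conjectured that it is never larger.
Ben-Eliezer, Grossman, Rozho\v{n}, and T\v{e}tek recently confirmed this for
functions on which the informed algorithm needs $O(\sqrt{n/\log n})$ queries.
Their proof requires that the walks of that algorithm do not merge.

We prove the conjecture for all functions. If an algorithm that knows the
structure of $f$ makes $q$ queries in expectation, then the all-scales
algorithm, which knows nothing about $f$, makes $O(q\log n)$. This holds for
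the algorithm in the form originally proposed, for which the bound was open
even below the birthday threshold. A variant with shared randomness makes
$O(q\log q)$ queries. The proof handles merging walks by a switching argument
on the hidden labeling. We also answer the single-scale question of
Ben-Eliezer et al.\ in the negative: there are functions with $q=O(n^{2/5})$
on which each individual scale needs $\Omega(\sqrt n)$ queries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{collision} of $f\colon[n]\to[n]$ is a pair $x\ne y$ with $f(x)=f(y)$.
We study the number of evaluations of $f$ needed to find one. For a random
function this number is of order $\sqrt n$, the birthday bound. For a
particular function it can be anything from a constant to $n$, and the best
strategy depends on the shape of the function. Sometimes one should evaluate
$f$ at many unrelated points. At other times one should follow a few long
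walks $u,f(u),f(f(u)),\dots$

An algorithm that is told the shape of $f$ can choose its strategy
accordingly. Can one fixed algorithm keep up with it on all inputs?
Ben-Eliezer, Grossman, and Naor \cite{BGN25} proved that any fixed algorithm
loses a factor of $\Omega(\log n)$ on some input. They proposed a simple
algorithm and conjectured that it loses only $O(\log n)$. Ben-Eliezer,
Grossman, Rozho\v{n}, and T\v{e}tek \cite{BGRT26} proved this bound, for a
variant of that algorithm, on inputs that can be solved with
$O(\sqrt{n/\log n})$ queries. In this paper we remove the restriction on the
input.

\subsection{Unlabeled instance optimality}
\label{subsec:instance-opt}

For a permutation $\pi\in S_n$, the function
$f^\pi:=\pi^{-1}\circ f\circ\pi$ is a \emph{relabeling} of $f$. An algorithm
for \emph{collision detection} must output a collision or declare that there
is none. It is \emph{Las Vegas} if its output is correct on every function,
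and $Q_A(f)$ is the expected number of queries that $A$ makes on $f$. The
benchmark is
\[
  \OPT(f):=\inf_{A'}\ \max_{\pi\in S_n} Q_{A'}(f^\pi),
\]
with $A'$ ranging over Las Vegas algorithms. The competitor $A'$ is chosen
after $f$, so it can depend on everything about $f$ that survives relabeling.

\begin{definition}[Unlabeled instance optimality; \cite{GKN20,BGN25}]
\label{def:io}
A Las Vegas algorithm $A$ is \emph{$\alpha(n)$-instance optimal} if
$Q_A(f)\le\alpha(n)\cdot\OPT(f)$ for all $f\colon[n]\to[n]$.
\end{definition}

\begin{conjecture}[\cite{BGN25}; see {\cite[Conjecture 1]{BGRT26}}]
\label{conj}
Some algorithm for collision detection is $O(\log n)$-instance optimal.
\end{conjecture}

The candidate of \cite{BGN25} is the \emph{all-scales algorithm}. It runs
about $\log n$ walkers side by side, and walker $W_i$ repeatedly follows $f$
for up to $2^i$ steps from a random vertex. We write $\Aind$ for the original
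version, whose walkers are independent. We write $\Ash$ for the version of
\cite{BGRT26}, whose walkers share their starting vertices and are restarted
in epochs. Both are defined in \cref{subsec:allscales}.

\subsection{Our results}
\label{subsec:results}

The main theorem of \cite{BGRT26} states that
$Q_{\Ash}(f)=O(\OPT(f)\log n)$ whenever $\OPT(f)\le c\sqrt{n/\log n}$, for a
small constant $c$. To our knowledge this is the best previous result on
\cref{conj}. We prove the following, with absolute implied constants.

\begin{theorem}
\label{thm:main}
For every $n\ge2$ and every $f\colon[n]\to[n]$,
\[
  Q_{\Aind}(f)=O\bigl(\OPT(f)\cdot\log n\bigr)
  \qquad\text{and}\qquad
  Q_{\Ash}(f)=O\bigl(\OPT(f)\cdot\log\OPT(f)\bigr).
\]
In particular, both algorithms are $O(\log n)$-instance optimal, and
\cref{conj} holds.
\end{theorem}

By the lower bound of \cite{BGN25}, no algorithm is $o(\log n)$-instance
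optimal. The best possible ratio for collision detection is therefore
$\Theta(\log n)$. The bound for $\Aind$ also confirms an expectation stated
in \cite[Remark 1]{BGRT26}.

It is asked in \cite[Section 6]{BGRT26} whether every input with a collision
has one good scale, that is, a walker $W_i$ that on its own finds a collision
within $O(\OPT(f))$ queries with probability $2/3$. The answer is no, and the
gap can be polynomial even below the birthday threshold.

\begin{theorem}
\label{thm:single}
For infinitely many $n$ there is a function $f\colon[n]\to[n]$ with
$\OPT(f)=O(n^{2/5})$ such that, for every $i$, the walker $W_i$ alone finds a
collision within $\sqrt n/4$ queries with probability at most $7/16$.
\end{theorem}

\paragraph{Cryptographic interpretation.}
The result of \cite{BGRT26} limits the value of a purely structural backdoor,
provided that the backdoor yields a collision well before the birthday bound.
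\Cref{thm:main} needs no such proviso. It also covers functions that are close
to permutations, where even the designer may need far more than $\sqrt n$
evaluations. As in \cite{BGRT26}, only queries are counted, and secrets that
depend on the labels are outside the model.

\subsection{Technical overview}
\label{subsec:overview}

Fix $f$ and a competitor that, under a random labeling, finds a collision in
$t$ queries with probability $1/2$. Until it succeeds, the edges it knows form
paths and cycles. Two paths \emph{merge} when one runs into the first vertex
of the other. A merge is not a collision, but it changes the lengths of the
paths and tells the competitor something about their positions. The coupling
of \cite{BGRT26} needs a run without merges, and above the birthday threshold
a typical run has many. We do not couple the two algorithms. Instead we bound
the probability that the competitor grows a long path at a prescribed place.

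\paragraph{The target rate.}
Let $\rho(u)$ be the number of distinct vertices on the walk from $u$, and let
$\Lambda(d)$ be roughly $\sum_u\min\{\rho(u),d\}$. In $t$ rounds, a walker of
length $d$ starts at any given vertex with probability about
$p=t/\Lambda(d)$. The denominator includes the effort wasted on short cycles.
We must show that the competitor cannot avoid this waste.

\paragraph{Seeds and slots.}
However a known path of length $d$ was assembled, for each $b\le d$ there was
a first moment at which one of its pieces had at least $b$ vertices. That
piece has fewer than $2b$ vertices, and we call it a $b$-\emph{seed}. To each
vertex $u$ we attach a weight $b\approx\min\{\rho(u),d\}$ and a \emph{slot},
consisting of about $3b$ vertices of the walk from $u$. The key lemma says
that a $b$-seed can be transplanted into a slot that is mostly unexplored, by
changing the labeling in a way that the competitor cannot notice. Hence the
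probability of a seed at $w$, while this slot is available, is at most twice
the probability of a seed at $u$. In any one run, the seeds at all the vertices
$u$ have total weight $O(t)$. Averaging over $u$ in proportion to weight gives
the desired bound $O(t/\Lambda(d))$.

\paragraph{Transplanting a seed.}
The slot usually contains other known paths, and one of them may straddle the
point where the seed would end. We therefore cut out a window of the right
length at a variable offset, slide the part of the slot before the window
forward, and put the seed in front. At least half of the offsets cut no known
edge. The offset is also all that is needed to undo the operation, so only a
factor of two is lost.

\paragraph{Why most slots are available.}
A slot is unavailable mainly for one of two reasons. It may be densely
explored. If this is true of many slots, then they overlap so much that the
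walkers find a collision among them. Or a known edge may enter it from the
side. Once this is true of many slots, one more random walk would complete a
collision, and we stop the competitor and treat it as having succeeded.
Finally, at scales $d$ where $dp$ exceeds a small constant, the walkers cover
long paths at a constant rate and no transplant is needed.

\paragraph{From a successful run to the walkers.}
From a successful run we extract at most two walks that together contain a
collision. The transplant lemma shows that this random witness is
\emph{spread}: it uses any given walk, or pair of walks, with at most a
constant times the probability that the walkers do. A second moment
calculation then shows that the walkers find a witness within $O(t)$ rounds.

\subsection{Related work}
\label{subsec:related}

\paragraph{Instance optimality and unlabeled information.}
Instance optimality is due to Fagin, Lotem, and Naor \cite{FLN03}, and its
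unlabeled form to Grossman, Komargodski, and Naor \cite{GKN20}. The two papers
closest to this one are \cite{BGN25} and \cite{BGRT26}. From them we take the
problem, the algorithms, and the use of a random relabeling. From
\cite{BGRT26} we also take the accounting of walks by their $\rho$-values and
the passage from one epoch to expected cost. We do not use their oldest-first
normal form or their coupling. A different instance-sensitive theory of finding
duplicates, in the comparison model, is developed in \cite{HRR26}.

\paragraph{Generic collision search.}
Searching for collisions by iterating the function originates with Pollard
\cite{Pollard75}, and van Oorschot and Wiener \cite{vOW99} combine many walks
through a common memory. Their analyses model the function as random. Here the
function is arbitrary and only its labeling is random.

\paragraph{Switchings and spread measures.}
Comparing two probabilities by counting local modifications in both directions
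is the switching method, familiar from random regular graphs \cite{MW90}.
Spread measures were introduced by Talagrand \cite{Talagrand10}. That a random
set is likely to contain a member of a spread family is the spread lemma of
\cite{ALWZ21,FKNP21}; see \cite{MNSZ22} for a second moment proof. We need only
the elementary case of sets of size at most two, which we prove in
\cref{lem:spread}.

\subsection{Organization}

\Cref{sec:prelim} fixes notation and defines the algorithms.
\Cref{sec:reduction} reduces \cref{thm:main} to a statement about a random
sample of walks. \Cref{sec:switching} contains the switching argument, and
\cref{sec:witness} uses it to prove the sampling statement.
\Cref{sec:single} proves \cref{thm:single}, and \cref{sec:open} lists open
problems.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$, powers of two include $1$, and $n\ge2$. We view $f$
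as a directed graph with edges $u\to f(u)$. A \emph{path} is a sequence of
distinct vertices, each mapped by $f$ to the next. We identify a path with its
vertex set when convenient, so $|P|$ counts vertices.

\paragraph{Walks and collisions.}
Let $\rho(u)$ be the number of distinct vertices among $u,f(u),f^2(u),\dots$,
and let $P(u,\ell)$ be the path formed by the first $\min\{\ell,\rho(u)\}$ of
them. Note that $\rho(u)-i\le\rho(f^i(u))\le\rho(u)$. A set of vertices
\emph{contains a collision} if $f$ is not injective on it.

\begin{observation}
\label{obs:paths}
If two paths intersect and neither contains the first vertex of the other,
then their union contains a collision.
\end{observation}

\begin{proof}
Let $v$ be the first vertex of one path that lies on the other. It has a
predecessor on each path, and these are distinct by the choice of $v$.
\end{proof}

\begin{observation}[{\cite[Observations 1 and 2]{BGRT26}}]
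\label{obs:witness}
A Las Vegas algorithm reports a collision only if the set of queried vertices
contains one, and reports that there is none only after querying all $n$
vertices. Hence $2\le\OPT(f)\le n$, and $f$ has a collision if $\OPT(f)<n$.
\end{observation}

\begin{proof}
Answers without a collision are consistent with a permutation. Answers that
omit a vertex are consistent with a function that has a collision.
\end{proof}

\subsection{The all-scales algorithm}
\label{subsec:allscales}

\begin{definition}[All-scales algorithms]
\label{def:allscales}
There is a walker $W_i$ with \emph{cap} $2^i$ for each
$0\le i\le\lceil\log n\rceil$. Each walker reads a \emph{stream} of starting
vertices. On reading $u$, it evaluates $f$ on the vertices of $P(u,2^i)$ in
order, one per round, and then reads its next starting vertex. A value that is
already known is not queried again, although it still takes a round. The
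algorithm halts once the queried set contains a collision or equals $[n]$.
\begin{itemize}
\item In $\Aind$ \cite{BGN25}, all entries of all streams are independent and
uniform in $[n]$.
\item $\Ash$ \cite{BGRT26} runs in epochs $e=1,2,\dots$, where epoch $e$ has
$2^e$ rounds. In each epoch all walkers start afresh on a common stream, which
is a new uniformly random ordering of $[n]$. A walker that exhausts the stream
waits. Known values are kept between epochs.
\end{itemize}
\end{definition}

Both algorithms are Las Vegas and never make more than $n$ queries. The
movement of a walker depends only on $f$ and on its stream.

\section{Reduction to a random sample of walks}
\label{sec:reduction}

\subsection{Setup}
\label{subsec:setup}

We use the constants $\eps:=2^{-20}$ and $K:=2^{29}$, which are not optimized.
Fix $f$ and put $t:=\lceil4\,\OPT(f)\rceil\le5\,\OPT(f)$. If $t>n/(2K)$, then
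both algorithms make at most $n\le10K\cdot\OPT(f)$ queries and \cref{thm:main}
holds for $f$. Until the end of \cref{sec:witness} we therefore assume
\begin{equation}
\label{eq:small}
  t\le n/(2K).
\end{equation}
In particular, $f$ has a collision.

Take a Las Vegas algorithm with expected cost at most $2\,\OPT(f)$ on every
relabeling of $f$. By Markov's inequality, on each relabeling it halts within
$t$ queries with probability at least $1/2$. Let $\pi\in S_n$ be uniformly
random. Fixing the coins suitably and using \cref{obs:witness}, we obtain a
\emph{deterministic} algorithm $A$ whose first $t$ queries to $f^\pi$ contain a
collision with probability at least $1/2$ over $\pi$. By skipping repeated
queries, truncating, and padding, we may assume that $A$ always makes exactly
$t$ distinct queries.

\subsection{Levels and the sample}
\label{subsec:levels}

For a power of two $d$, let $\beta(u,d)$ be the largest power of two not
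exceeding
\[
  \max\bigl\{1,\ \min\{d,\rho(u)/4\}\bigr\},
\]
and let $\Lambda(d):=\sum_u\beta(u,d)$. Then $\Lambda(1)=n$, the function
$\Lambda$ is nondecreasing, and
\begin{equation}
\label{eq:beta}
  \min\{\rho(u),4d\}\le8\beta(u,d).
\end{equation}
Let $D$ be the least power of two such that $D>t$ or $\Lambda(D)<tD/\eps$. By
\eqref{eq:small} we have $2\le D\le2t$.

We group the scales below $D$ according to the value of $\Lambda$. Put
$d_0:=1$. As long as $d_g<D$, let $d_{g+1}$ be the least power of two $d>d_g$
for which $d=D$ or $\Lambda(d)\ge2\Lambda(d_g)$. The sequence ends with
$d_{m+1}=D$ for some $m\ge0$. For each \emph{level} $g\in\{0,\dots,m\}$ define
\[
  b_g(u):=\beta(u,d_g),\qquad
  \Lambda_g:=\Lambda(d_g),\qquad
  p_g:=t/\Lambda_g,\qquad
  \ell_g:=2d_{g+1}.
\]
We call $b_g(u)$ the \emph{weight} of $u$ at level $g$. It is at most $d_g$.

\begin{lemma}[Levels]
\label{lem:levels}
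The following hold for every level $g$.
\begin{enumerate}
\item[(a)] $d_g\le t$, $\ d_gp_g\le\eps$, and $Kp_g\le1/2$.
\item[(b)] If $g<m$, then $p_{g+1}\le p_g/2$.
\item[(c)] $p_g\sum_u\min\{\rho(u),\ell_g\}\le16t$. Moreover
$4d_g\le\ell_g\le4t$ and $\sum_{h=0}^m\ell_h\le8t$.
\item[(d)] If $D\le t$, then $1/D\le p_m/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $d_g<D$ and from \eqref{eq:small}, since
$\Lambda_g\ge n$. Part (b) holds because $d_{g+1}\ne D$ when $g<m$. For (c),
the scale $d=d_{g+1}/2$ satisfies $\Lambda(d)<2\Lambda_g$ and $\ell_g=4d$, so
\eqref{eq:beta} bounds the sum over $u$ by $16\Lambda_g$. The $\ell_h$ are
distinct powers of two, each at most $2D\le4t$. In (d), the definition of $D$
gives $\Lambda_m\le\Lambda(D)<tD/\eps$.
\end{proof}

A \emph{mark} is a pair $a=(u,g)$ of a vertex and a level. Its rate is
$p_a:=p_g$ and its path is $P_a:=P(u,\ell_g)$. A set of marks is
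\emph{successful} if the union of their paths contains a collision. The
\emph{sample} $R$ is the random set that contains each mark $a$ independently
with probability $Kp_a$. The heart of the paper is the next statement, which is
proved in \cref{sec:witness}.

\begin{proposition}[Sampling]
\label{prop:sample}
The sample $R$ is successful with probability at least $9/10$.
\end{proposition}

\subsection{From the sample to instance optimality}
\label{subsec:assembly}

By \cref{lem:levels}(c) and \eqref{eq:small}, each $\ell_g$ is the cap of a
walker, which we call the walker of level $g$. Put $t^*:=64Kt$.

\begin{lemma}[One trial]
\label{lem:trial}
Run the walkers of levels $0,\dots,m$ for $t^*$ rounds each, either on
independent uniform streams or on a common uniformly random ordering. With
probability at least $7/8$, the vertices at which they evaluate $f$ contain a
collision.
\end{lemma}

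\begin{proof}
We generate the streams in continuous time, and let $N_{u,g}$ be the number of
times that $u$ appears in the stream of level $g$ up to time $2Kp_g\le1$. We
first show that the streams can be coupled with $R$ so that $(u,g)\in R$
implies $N_{u,g}\ge1$.

For independent streams, give each pair $(u,g)$ an independent Poisson process
of rate one, and let the stream of level $g$ list the arrivals in order. The
$N_{u,g}$ are independent, and
$\Pr[N_{u,g}\ge1]=1-e^{-2Kp_g}\ge Kp_g$. This gives the coupling.

For the common stream, give each vertex an independent uniform time
$\xi_u\in[0,1]$ and sort the vertices by time. Let $h(u)$ be the largest $g$
with $(u,g)\in R$, and let $h'(u)$ be the largest $g$ with $\xi_u\le2Kp_g$,
each being $-1$ if there is no such $g$. By \cref{lem:levels}(b),
\[
  \Pr[h(u)\ge g]\le\sum_{g'\ge g}Kp_{g'}\le2Kp_g=\Pr[h'(u)\ge g].
\]
So we can arrange that $h(u)\le h'(u)$, independently for each $u$, and this
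again gives the coupling.

In both cases the walker of level $g$ has evaluated $f$ on all the paths
$P_{(u,g)}$ with $(u,g)\in R$ after
\[
  Y_g:=\sum_uN_{u,g}\min\{\rho(u),\ell_g\}
\]
rounds. For fixed $g$ the $N_{u,g}$ are independent, with mean $2Kp_g$ and
variance at most their mean. Hence $\Ex Y_g\le32Kt$ and
$\Var Y_g\le32Kt\,\ell_g$ by \cref{lem:levels}(c). Chebyshev's inequality gives
\[
  \Pr[Y_g>t^*\text{ for some }g]\le\sum_g\frac{\ell_g}{32Kt}\le\frac1{4K}.
\]
The lemma now follows from \cref{prop:sample}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, given \cref{prop:sample}]
Divide the rounds of $\Aind$ into blocks of length $t^*+4t$, and condition on
everything before a given block. Within $4t$ rounds, the walker of each level
finishes its current walk. It then has at least $t^*$ rounds on a fresh stream.
By \cref{lem:trial}, the algorithm halts by the end of the block with
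probability at least $7/8$. The expected number of rounds is thus $O(t)$, and a
round costs at most $\lceil\log n\rceil+1$ queries.

For $\Ash$, let $e_0:=\lceil\log t^*\rceil$. Each epoch $e\ge e_0$ that is
reached is the last one with probability at least $7/8$. During epoch $e$, all
walkers $W_i$ with $i\ge e$ move identically, because they share a stream and
no cap takes effect before the epoch ends. The epoch therefore costs at most
$(e+1)2^e$ queries, and
\[
  Q_{\Ash}(f)\le\sum_{e\le e_0}(e+1)2^e
   +\sum_{k\ge1}8^{-k}(e_0+k+1)2^{e_0+k}=O(t\log t).
\]
It remains to recall that $t\le5\,\OPT(f)$ and $\OPT(f)\ge2$.
\end{proof}

\section{The switching argument}
\label{sec:switching}

In this section all probabilities are over $\pi$. We describe the run of $A$ in
terms of the vertices of $f$. If the $s$-th query to $f^\pi$ is the label $y$,
put $x_s:=\pi(y)$. Let $X_s:=\{x_1,\dots,x_s\}$, and let $G_s$ be the graph on
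all of $[n]$ with the edges $z\to f(z)$ for $z\in X_s$. Time $s$ is
\emph{clean} if $X_s$ contains no collision. At a clean time all in-degrees and
out-degrees of $G_s$ are at most one, so its components are cycles and paths.
An isolated vertex counts as a path.

\begin{lemma}[Invisible relabelings]
\label{lem:invisible}
Fix $\pi$ and $s<t$. Let $\theta$ be a permutation of $[n]$ with
$\theta(f(z))=f(\theta(z))$ for all $z\in X_s$. If $\pi$ is replaced by
$\theta\circ\pi$, then $x_r$ is replaced by $\theta(x_r)$ for all $r\le s+1$,
and $G_r$ is replaced by its image under $\theta$ for all $r\le s$.
\end{lemma}

\begin{proof}
Suppose that the two runs make the same $r$-th query, with $r\le s$. The answer
in the new run is $\pi^{-1}\theta^{-1}f(\theta(x_r))=\pi^{-1}f(x_r)$, which is
the answer in the old run. By induction the first $s$ answers agree, and hence
so do the first $s+1$ queried labels.
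\end{proof}

\subsection{Seeds}
\label{subsec:seeds}

\begin{definition}[Seeds and trails]
\label{def:seed}
Let $s<t$ be a clean time. For a power of two $b\ge2$, a path component of
$G_s$ is a \emph{$b$-seed born at time $s$} if it has at least $b$ vertices and
arises by joining two components of $G_{s-1}$ with fewer than $b$ vertices
each. If $x_{s+1}$ is isolated in $G_s$, then $\{x_{s+1}\}$ is a
\emph{$1$-seed born at time $s$}. The \emph{trail} $T(x_{s+1})$ is the
component of $G_s$ that contains $x_{s+1}$.
\end{definition}

A trail is a path with at most $t$ vertices. It ends in $x_{s+1}$, and all its
other vertices are in $X_s$.

\begin{lemma}[Seeds]
\label{lem:seeds}
Let $b$ be a power of two.
\begin{enumerate}
\item[(a)] A $b$-seed has at most $2b-1$ vertices, and at least $b/2$ of them
are in $X_t$.
\item[(b)] Distinct $b$-seeds of the same run are disjoint.
\item[(c)] If $s<t$ is clean and $|T(x_{s+1})|\ge b$, then $T(x_{s+1})$
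contains a $b$-seed born at time $s$ or earlier.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate for $b=1$. For $b\ge2$, all vertices of a seed
except the last have been queried, which gives (a). After the birth of a
$b$-seed, its vertices lie in a component with at least $b$ vertices, so they
take no part in a later birth. This gives (b).

For (c), note that at times up to $s$ every component is either contained in
the trail or disjoint from it. If $b\ge2$, take the first time at which a
component inside the trail has at least $b$ vertices. If $b=1$, take the vertex
of the trail that is queried first. It is isolated just before its query.
\end{proof}

For a level $g$ and a vertex $u$, let $F_g(u)$ be the event that some
$b_g(u)$-seed has first vertex $u$. The next lemma holds for each labeling
separately, however many merges occur.

\begin{lemma}[Budget]
\label{lem:budget}
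For every $\pi$ and every level $g$, we have
$\sum_ub_g(u)\,\one[F_g(u)]\le4t$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in a $b$-seed with first vertex $u$, where $b=b_g(u)$.
Since $\rho(z)\le\rho(u)$, we have $b_g(z)\le b$. If $b\ge2$, then
$\rho(u)\ge4b$, so $\rho(z)\ge2b$ and $b_g(z)\ge b/2$. In all cases
$b\in\{b_g(z),2b_g(z)\}$. By \cref{lem:seeds}(b), each vertex therefore lies in
at most two of the seeds counted by the sum. By \cref{lem:seeds}(a), half of
the sum is at most $2|X_t|=2t$.
\end{proof}

\subsection{The transplant lemma}
\label{subsec:transplant}

\begin{definition}[Slots]
\label{def:slot}
Let $b=b_g(u)$. The \emph{slot} of $u$ at level $g$ is
$\sigma_g(u):=P(u,3b-2)$. A slot $\sigma=\sigma_g(u)$ is \emph{vacant} for a
set $X$ if
\begin{enumerate}
\item[(V1)] no $z\in X\setminus\sigma$ has $f(z)\in\sigma$, and
\item[(V2)] $|\sigma\cap X|\le b/4$.
\end{enumerate}
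\end{definition}

Since $b=1$ or $\rho(u)\ge4b$, the slot has exactly $3b-2$ vertices. It is
contained in $P_{(u,g)}$ by \cref{lem:levels}(c). A slot that is vacant for $X$
is vacant for every subset of $X$.

Let $E_g(w,u)$ be the following event: a $b_g(u)$-seed with first vertex $w$ is
born at some time $s$, this seed is disjoint from $\sigma_g(u)$, and
$\sigma_g(u)$ is vacant for $X_s$. By \cref{lem:seeds}(b), the seed and the
time are unique. Let $E_{g',g}(w',u';w,u)$ be the event that
\begin{itemize}
\item both $E_{g'}(w',u')$ and $E_g(w,u)$ hold,
\item the seed at $w'$ is born no later than the seed at $w$, and
\item the two seeds and the two slots are pairwise disjoint.
\end{itemize}

\begin{lemma}[Transplant]
\label{lem:transplant}
For all levels $g,g'$ and vertices $w,u,w',u'$,
\begin{align*}
  \Pr[E_g(w,u)]&\le2\Pr[F_g(u)],\\
  \Pr[E_{g',g}(w',u';w,u)]&\le2\Pr[E_{g'}(w',u')\cap F_g(u)].
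\end{align*}
\end{lemma}

\begin{proof}
Put $b:=b_g(u)$ and write $\sigma=\sigma_g(u)=(v_0,\dots,v_{3b-3})$. Let
$\pi\in E_g(w,u)$, let $C=(c_0,\dots,c_{j-1})$ be the seed at $c_0=w$, and let
$s$ be its time of birth. Recall that $j\le2b-1$.

Call an offset $k\in\{0,\dots,b-1\}$ \emph{admissible} if
$v_{k+j-1}\notin X_s$ and, in case $k\ge1$, also $v_{k-1}\notin X_s$. Each
vertex of $\sigma\cap X_s$ rules out at most two offsets. By (V2), at least
$b/2$ offsets are admissible. For an admissible $k$, define a permutation
$\theta$ by
\[
  c_i\mapsto v_i\quad(0\le i<j),\qquad
  v_i\mapsto v_{i+j}\quad(0\le i<k),\qquad
  v_{k+i}\mapsto c_i\quad(0\le i<j),
\]
with all other vertices fixed. Thus $\theta$ moves three disjoint blocks: $C$,
the possibly empty prefix $(v_0,\dots,v_{k-1})$, and the window
$(v_k,\dots,v_{k+j-1})$. It maps each block, in order, onto a path of $f$.

We check that $\theta(f(z))=f(\theta(z))$ for every $z\in X_s$. The last vertex
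of each block is outside $X_s$. For $C$ this is because it is a path component
of $G_s$, and for the other blocks it is admissibility. So if $z$ is in a
block, then $f(z)$ is the next vertex of that block, and the identity holds.
Suppose that $z$ is in no block. Then $f(z)\notin C$, since $C$ is a component
of $G_s$. If $z\notin\sigma$, then $f(z)\notin\sigma$ by (V1). If $z\in\sigma$,
then $z=v_i$ with $i\ge k+j$. This forces $b\ge2$, so $\rho(u)\ge4b$, and
$f(z)$ differs from $v_0,\dots,v_i$. In either case $\theta$ fixes both $z$ and
$f(z)$.

By \cref{lem:invisible}, under $\theta\circ\pi$ the path
$\theta(C)=(v_0,\dots,v_{j-1})$ is a $b$-seed born at time $s$. Hence
$\theta\circ\pi\in F_g(u)$. The map
\[
  (\pi,k)\longmapsto(\theta\circ\pi,k)
\]
is injective. Indeed, under $\theta\circ\pi$ there is only one $b$-seed with
first vertex $u$, and its size is $j$. The numbers $j$ and $k$, together with
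the fixed vertices $w$ and $u$, determine $\theta$ and hence $\pi$. Counting
pairs gives $|E_g(w,u)|\cdot b/2\le|F_g(u)|\cdot b$, which is the first
inequality.

For the second, restrict the same map to $\pi\in E_{g',g}(w',u';w,u)$. It
suffices to show that $\theta\circ\pi\in E_{g'}(w',u')$. Let $C'$ be the seed at
$w'$, born at time $s'\le s$, and let $\sigma'=\sigma_{g'}(u')$. Both are
disjoint from $C\cup\sigma$, so $\theta$ fixes them pointwise. By
\cref{lem:invisible}, $C'$ is still a $b_{g'}(u')$-seed born at time $s'$, and
the set queried by that time is now $\theta(X_{s'})$. This set has the same
intersection with $\sigma'$ as $X_{s'}$, so (V2) persists. For
$z\in X_{s'}\setminus\sigma'$ we have $f(z)\notin\sigma'$, and therefore
$f(\theta(z))=\theta(f(z))\notin\sigma'$. So (V1) persists as well.
\end{proof}

\subsection{Averaging over slots}
\label{subsec:average}

A \emph{probe at level $g$} is a random vertex, equal to $u$ with probability
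$\mu_g(u):=b_g(u)/\Lambda_g$. By \cref{lem:levels}(a),
\begin{equation}
\label{eq:probe}
  \mu_g(u)\le d_g/\Lambda_g\le\min\{p_g,\ \eps/t\}.
\end{equation}
For marks $a=(w,g)$ and $a'=(w',g')$, define the following functions of $\pi$:
\[
  \varphi_a:=\sum_u\mu_g(u)\,\one[E_g(w,u)],\qquad
  \varphi_{a',a}:=\sum_{u',u}\mu_{g'}(u')\mu_g(u)\,
     \one[E_{g',g}(w',u';w,u)].
\]

\begin{corollary}
\label{cor:average}
For all marks $a,a'$, we have $\Ex\varphi_a\le8p_a$ and
$\Ex\varphi_{a',a}\le64\,p_{a'}p_a$.
\end{corollary}

\begin{proof}
\Cref{lem:budget} says that $\sum_u\mu_g(u)\one[F_g(u)]\le4p_g$ for every
$\pi$. With \cref{lem:transplant} this gives $\Ex\varphi_a\le8p_g$, and also
\[
  \Ex\varphi_{a',a}
  \le2\Ex\Bigl[\varphi_{a'}\sum_u\mu_g(u)\,\one[F_g(u)]\Bigr]
  \le8p_g\Ex\varphi_{a'}\le64\,p_{a'}p_a.\qedhere
\]
\end{proof}

\section{A spread witness}
\label{sec:witness}

We now prove \cref{prop:sample}. We start with the criterion that we shall
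verify.

\begin{lemma}[Spread lemma for pairs]
\label{lem:spread}
Let $\Wit$ be a random set of at most two marks that is always either empty or
successful, and let $\alpha:=\Pr[\Wit\ne\emptyset]>0$. Suppose that, for some
$\kappa\le K$ and all distinct marks $a,a'$,
\[
  \Pr[a\in\Wit]\le\kappa p_a,\qquad
  \Pr[\Wit=\{a,a'\}]\le\kappa^2p_ap_{a'}.
\]
Then $R$ fails to be successful with probability at most $3\kappa/(\alpha K)$.
\end{lemma}

\begin{proof}
For a nonempty set $e$ of marks, let $\nu(e):=\Pr[\Wit=e]$ and
$q(e):=\prod_{a\in e}Kp_a$. Put $Z:=\sum_e\nu(e)\one[e\subseteq R]/q(e)$. Then
$\Ex Z=\alpha$, and $R$ is successful whenever $Z>0$. Disjoint sets contribute
independent terms, so
\[
  \Var Z\le\sum_{e\cap e'\ne\emptyset}\frac{\nu(e)\nu(e')}{q(e\cap e')}
  \le\sum_a\frac{\Pr[a\in\Wit]^2}{Kp_a}+\sum_{|e|=2}\frac{\nu(e)^2}{q(e)}
  \le\frac{2\alpha\kappa}{K}+\frac{\alpha\kappa^2}{K^2}
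  \le\frac{3\alpha\kappa}{K}.
\]
By Chebyshev's inequality, $\Pr[Z=0]\le\Var Z/\alpha^2$.
\end{proof}

For the rest of the section we assume, for a contradiction, that
\begin{equation}
\label{eq:contra}
  \Pr[R\text{ is successful}]<9/10.
\end{equation}

\subsection{Random slots rarely overlap}
\label{subsec:overlap}

\begin{lemma}[Crowded slots]
\label{lem:crowded}
Assume \eqref{eq:contra}. Let $X,Y\subseteq[n]$ with $|X|\le t$ and $|Y|\le2$.
For a probe $u$ at any level $g$,
\[
  \Pr\bigl[\,|\sigma_g(u)\cap X|>b_g(u)/4\ \text{ or }\
     \sigma_g(u)\cap Y\ne\emptyset\,\bigr]\le1/16.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices $u$ with the stated property. A subset of $U$
whose slots are pairwise disjoint has total weight at most
$4|X|+2d_g\le6t$.

Suppose that $U$ has total weight more than $\Lambda_g/16$. Let $U'$ contain
each element of $U$ independently with probability $2^{11}p_g$. Since
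$2^{11}\le K$, we may couple $U'$ with $R$ so that $(u,g)\in R$ for all
$u\in U'$. The total weight $Z$ of $U'$ has mean $\bar Z>128t$ and variance at
most $d_g\bar Z\le t\bar Z$. Hence
$\Pr[Z\le\bar Z/2]\le4t/\bar Z\le1/32$.

Let $Z'$ be the total weight of those $u\in U'$ whose slot contains another
element of $U'$. A slot has fewer than $3d_g$ vertices, so
\[
  \Ex Z'\le3d_g\cdot2^{11}p_g\cdot\bar Z\le3\cdot2^{11}\eps\bar Z
  =3\cdot2^{-9}\bar Z,
\]
and $\Pr[Z'\ge\bar Z/4]\le1/32$. With probability at least $15/16$, the elements
of $U'$ not counted in $Z'$ therefore have total weight more than
$\bar Z/4>6t$. Two of their slots must then intersect, and neither contains the
first vertex of the other. By \cref{obs:paths}, $R$ is successful. This
contradicts \eqref{eq:contra}.
\end{proof}

\begin{lemma}[Two slots]
\label{lem:two}
Assume \eqref{eq:contra}. If $u$ and $u'$ are independent probes at levels $g$
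and $g'$, then $\sigma_g(u)$ and $\sigma_{g'}(u')$ intersect with probability at
most $1/16$.
\end{lemma}

\begin{proof}
A slot has fewer than $3t$ vertices. By \eqref{eq:probe}, the probability that
one of the two slots contains the first vertex of the other is at most $6\eps$.
If the lemma fails, then by \cref{obs:paths} the union of the slots contains a
collision with probability at least $1/32$. Let $\Wit:=\{(u,g),(u',g')\}$ on
this event and $\Wit:=\emptyset$ otherwise. By \eqref{eq:probe},
\cref{lem:spread} applies with $\kappa=2$. So $R$ fails with probability at
most $192/K$, contradicting \eqref{eq:contra}.
\end{proof}

\subsection{Stopping the competitor}
\label{subsec:stop}

A vertex $z$ \emph{strikes} the slot $\sigma=\sigma_g(u)$ if $z\notin\sigma$
and $f(z)\in\sigma\setminus\{u\}$. In that case $\sigma\cup\{z\}$ contains a
collision. A set strikes a slot if one of its elements does. Call a set
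\emph{ripe} if, for some level $g$, it strikes the slot of a probe at level $g$
with probability more than $1/16$.

Let $\tau$ be the least $s\le t$ such that $X_s$ contains a collision or is
ripe, with $\tau=\infty$ if there is none. It is a function of $\pi$, and
$\Pr[\tau<\infty]\ge1/2$ by the choice of $A$. When $\tau<\infty$ we write
\[
  X:=X_{\tau-1}.
\]
This set contains no collision and is not ripe. In particular, every
$z\in X_\tau$ has a trail $T(z)$, which is a path in $G_{\tau-1}$.

\subsection{Construction of the witness}
\label{subsec:construction}

Fix $\pi$ with $\tau<\infty$. To \emph{mark} a vertex $z\in X_\tau$ is to choose
a mark $M(z)$ as follows, using fresh randomness.
\begin{itemize}
\item If $|T(z)|\ge D$, choose $w$ uniformly among the last $D$ vertices of
$T(z)$, and put $M(z):=(w,m)$. We call this mark \emph{diffuse}.
\item Otherwise, let $g$ be the level with $d_g\le|T(z)|<d_{g+1}$. Draw a probe
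$u$ at level $g$ and put $\sigma(z):=\sigma_g(u)$. Let $C(z)$ be the
earliest-born $b_g(u)$-seed in $T(z)$. By \cref{lem:seeds}(c) it exists and is
born by time $\tau-1$. Let $w$ be its first vertex, and put $M(z):=(w,g)$. We
call this mark \emph{seeded}.
\end{itemize}
By the choice of the caps, in both cases
\begin{equation}
\label{eq:covers}
  P_{M(z)}\text{ contains the part of $T(z)$ from $w$ to $z$}.
\end{equation}

We next choose an ordered pair $(M_1,M_2)$ of marks, along with one or two
vertices called \emph{targets}.

\paragraph{Case 1: $X_\tau$ contains a collision.}
The targets are $x:=x_\tau$ and the unique $y\in X$ with $f(y)=f(x)$. Mark them
independently, and put $(M_1,M_2):=(M(x),M(y))$.

\paragraph{Case 2: $X_\tau$ contains no collision.}
Then $X_\tau$ is ripe. Let $g$ be the least level that shows this. Draw a probe
$u_0$ at level $g$, conditioned on $X_\tau$ striking its slot, and put
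$M_1:=(u_0,g)$. This mark is also called \emph{diffuse}. The only target is the
earliest-queried $z\in X_\tau$ that strikes $\sigma_g(u_0)$. Mark it and put
$M_2:=M(z)$.

\medskip
The outcome is \emph{valid} if the following two conditions hold.
\begin{enumerate}
\item[(i)] For each target $z$ with a seeded mark, $\sigma(z)$ is vacant for
$X$ and is disjoint from the trail of every target.
\item[(ii)] If two targets have seeded marks, their slots are disjoint.
\end{enumerate}
Put $\Wit:=\emptyset$ if $\tau=\infty$ or the outcome is not valid. Otherwise
put $\Wit:=\{M_1,M_2\}$, with one exception: if both marks are seeded and
$C(x)\cap C(y)\ne\emptyset$, put $\Wit:=\{M_1\}$.

\begin{lemma}[Existence]
\label{lem:exists}
Assume \eqref{eq:contra}. The set $\Wit$ is always empty or successful, and
$\Pr[\Wit\ne\emptyset]\ge1/4$.
\end{lemma}

\begin{proof}
By \eqref{eq:covers}, the paths of $M_1$ and $M_2$ together contain $x$ and $y$
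in Case~1. In Case~2 they contain $z$ and a slot that $z$ strikes. So
$\{M_1,M_2\}$ is successful. In the exceptional case, the path $T(y)$ of
$G_{\tau-1}$ meets the component $T(x)$, and hence is a subpath of it. A common
vertex of $C(x)$ and $C(y)$ comes no earlier than the first vertex of $C(x)$ and
no later than $y$. By \eqref{eq:covers}, $P_{M_1}$ contains both $y$ and $x$.

Now condition on $\pi$ with $\tau<\infty$, and in Case~2 also on $u_0$. This
fixes the targets. Let $Y$ be the set of first vertices of their trails. For a
target with a seeded mark, let $u$ be its probe, $g$ its level and $\sigma$ its
slot. Consider three bad events.
\begin{itemize}
\item $u\in f(X)$. This has probability at most $\eps$, by \eqref{eq:probe}.
\item $X$ strikes $\sigma$. This has probability at most $1/16$, since $X$ is
not ripe.
\item $|\sigma\cap X|>b_g(u)/4$ or $\sigma\cap Y\ne\emptyset$. This has
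probability at most $1/16$, by \cref{lem:crowded}.
\end{itemize}
If none occurs, then $\sigma$ is vacant for $X$. It is also disjoint from the
trails of the targets. Indeed, such a trail starts outside $\sigma$ and all its
vertices but the last are in $X$, so by (V1) it cannot enter $\sigma$. By
\cref{lem:two}, condition (ii) fails with probability at most $1/16$. The
outcome is thus invalid with conditional probability at most
$2(\eps+1/8)+1/16<1/2$. Since $\Pr[\tau<\infty]\ge1/2$, the lemma follows.
\end{proof}

\begin{lemma}[Spread]
\label{lem:isspread}
With $\kappa:=4/\eps$, all distinct marks $a,a'$ satisfy
$\Pr[a\in\Wit]\le\kappa p_a$ and
$\Pr[\Wit=\{a,a'\}]\le\kappa^2p_ap_{a'}$.
\end{lemma}

\begin{proof}
Call a seeded mark $M(z)$ \emph{sound} if $\sigma(z)$ is vacant for $X$ and
disjoint from $T(z)$, and call every diffuse mark sound. If
$\Wit\ne\emptyset$, then $M_1$ and $M_2$ are sound.

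Let $i\in\{1,2\}$. Condition on $\pi$ and, if $i=2$, on the choices that
produced $M_1$. This determines whether $M_i$ is diffuse or seeded. If it is
diffuse, it equals $a$ with probability at most $p_a/\eps$. For a mark taken
from a long trail this is \cref{lem:levels}(d), which applies because
$D\le|T(z)|\le t$. For the mark $(u_0,g)$ of Case~2, the probability is at most
$16p_a$ by \eqref{eq:probe}. If $M_i$ is seeded, sound, and equal to $a=(w,g)$,
then its probe $u$ is such that $E_g(w,u)$ holds. Here we use that the seed is
born by time $\tau-1$ and that vacancy passes to subsets. This has conditional
probability at most $\varphi_a$. In all cases, the conditional probability that
$M_i$ is sound and equal to $a$ is at most
\[
  \psi_a:=p_a/\eps+\varphi_a.
\]
The quantity $\psi_a$ depends only on $\pi$, and $\Ex\psi_a\le2p_a/\eps$ by
\cref{cor:average}. Summing over $i$ gives $\Pr[a\in\Wit]\le4p_a/\eps$.

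Next consider the event that $M_1=a$, $M_2=a'$ and $\Wit=\{a,a'\}$. The part of
this event where $M_1$ is diffuse has probability at most
$(p_a/\eps)\Ex\psi_{a'}\le2p_ap_{a'}/\eps^2$. The part where $M_2$ is diffuse
has probability at most $(p_{a'}/\eps)\Ex\psi_a\le2p_ap_{a'}/\eps^2$.

In the remaining part both marks are seeded, so we are in Case~1. The two seeds
are disjoint, since $|\Wit|=2$. By validity, the seeds and slots are pairwise
disjoint and both slots are vacant for $X$. Write $a=(w,g)$ and $a'=(w',g')$,
and let $u,u'$ be the two probes. According to which seed is born first, one of
$E_{g,g'}(w,u;w',u')$ and $E_{g',g}(w',u';w,u)$ holds. The probes are
independent given $\pi$, so this part has probability at most
\[
  \Ex[\varphi_{a,a'}+\varphi_{a',a}]\le128\,p_ap_{a'}
\]
by \cref{cor:average}. Adding the three parts, for both orders of $a$ and $a'$,
we get
\[
  \Pr[\Wit=\{a,a'\}]\le2\bigl(4/\eps^2+128\bigr)p_ap_{a'}
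  \le\kappa^2p_ap_{a'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{prop:sample}]
Assume \eqref{eq:contra}. By \cref{lem:exists,lem:isspread}, we can apply
\cref{lem:spread} with $\alpha\ge1/4$ and $\kappa=2^{22}$. Then $R$ fails with
probability at most $12\cdot2^{22}/2^{29}=3/32<1/10$, which contradicts
\eqref{eq:contra}.
\end{proof}

This completes the proof of \cref{thm:main}.

\begin{remark}[Monte Carlo competitors]
\label{rem:mc}
The only property of the competitor that we used is that its first $t$ queries
to a random relabeling of $f$ contain a collision with probability at least
$1/2$. The bounds $O(t\log n)$ for $\Aind$ and $O(t\log t)$ for $\Ash$ thus hold
for every $t$ for which some algorithm has this property.
\end{remark}

\section{One scale is not enough}
\label{sec:single}

Our witness may use two different levels. The next example shows that this is
necessary. Long walks are the cheap way to find one edge of a collision, and
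single queries are the cheap way to find the other. The proof allows the lone
walker to use either kind of stream, and does not charge it for known values.

\begin{proof}[Proof of \cref{thm:single}]
Let $h\ge2$ be an integer and $n=h^{10}$. The graph of $f$ has one \emph{large}
component, a cycle of length $h^6$ in which every vertex has $h^2-1$ further
preimages. These preimages are leaves, and the component has $h^8$ vertices.
The other $h^{10}-h^8$ vertices form \emph{short} cycles of length $h^2$.

\paragraph{The structure-aware algorithm.}
Walk for $h^2$ steps from random vertices until a walk fails to close. Each
attempt succeeds with probability $h^{-2}$, so this costs $O(h^4)$ queries in
expectation. Continue the successful walk until $h^4$ vertices of the long
cycle have been queried. At least $h^4(h^2-1)\ge h^6/2$ leaves now collide with
a queried vertex, and uniformly random queries find one after $O(h^4)$
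attempts in expectation. Interleaving an exhaustive scan makes the algorithm
Las Vegas on all inputs and at most doubles its cost. So $\OPT(f)=O(n^{2/5})$.

\paragraph{A lone walker.}
Let the cap be $c$, and put
\[
  q:=\lfloor h^5/4\rfloor,\quad
  c_0:=\min\{c,h^2\},\quad
  \lambda:=\min\{c,q\},\quad
  N:=\lfloor q/c_0\rfloor+1,\quad
  B:=\lfloor q/c\rfloor+1.
\]
Note that $c_0\le\lambda<h^6$. The \emph{trace} of a starting vertex $u$ is
$P(u,\lambda+1)$. Among the first $N$ entries of the stream, call an entry
\emph{relevant} if it is on a short cycle or is one of the first $B$ entries in
the large component.

Suppose that the relevant traces are pairwise disjoint. Then each relevant walk
on a short cycle costs $c_0$ queries, and each one in the large component costs
$\lambda$ queries in its first $\lambda$ steps. Since $Nc_0>q$ and
$B\lambda\ge q$, the first $q$ queries all lie in paths $P(u,\lambda)$ with $u$
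relevant. The function $f$ is injective on each such path and maps it into its
trace. So these queries contain no collision.

It remains to bound the probability that two relevant traces meet. First let
the entries be independent and uniform. We use $\binom N2\le(q/c_0)^2$ and
$\binom B2\le(q/c)^2$. Two given entries lie on short cycles and have
intersecting traces with probability at most
$\min\{2c+1,h^2\}/n\le3c_0/n$. Over all pairs this contributes at most
$3q^2/n\le3/16$.

If $u$ and $u'$ are independent and uniform in the large component, then $f(u)$
and $f(u')$ are independent and uniform on the long cycle. The traces can meet
only if these two vertices are within distance $\lambda$ along the cycle, which
has probability at most $3c/h^6$. For $c\ge h^4$, the total contribution is at
most
\[
  \binom B2\frac{3c}{h^6}\le\frac{3q^2}{c\,h^6}\le\frac3{16}.
\]
For $c<h^4$ we have $c\le c_0^2$. Two given entries are both in the large
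component with probability $h^{-4}$, so the total contribution is at most
\[
  \binom N2\frac{3c}{h^{10}}\le\frac{3q^2c}{c_0^2\,n}\le\frac3{16}.
\]
Thus the walker succeeds with probability at most $6/16$. Finally, the first
$N$ entries of a random ordering can be coupled with independent entries so
that they differ with probability at most $\binom N2/n\le1/16$. This gives the
bound $7/16$ for both kinds of stream.
\end{proof}

\section{Open Problems}
\label{sec:open}

\paragraph{Claws.}
For claw detection in graphs, \cite{BGN25} prove $O(\log n)$-instance
optimality on inputs of complexity $O(\sqrt n/\log n)$, and \cite{BGRT26}
identify merging walks as the obstacle there too. Seeds and slots have natural
undirected analogues. However, paths can then grow in both directions and can
reach dead ends, and we have not carried out the argument in that model.

\paragraph{The ratio at a given complexity.}
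On inputs with $\OPT(f)=q$, the algorithm $\Ash$ is within a factor
$O(\min\{\log q,\ n/q\})$ of optimal. The second term comes from the trivial
bound of $n$ queries. What is the best possible ratio as a function of both $n$
and $q$, in particular when $n/q$ is polylogarithmic?

\paragraph{A bounded number of scales.}
\Cref{thm:single} rules out one good scale per input. Each value of our witness
involves at most two scales, but the pair is random. Is there, for every input,
a fixed set of $O(1)$ scales whose walkers together find a collision in
$O(\OPT(f))$ queries with constant probability?

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system. It has not been
independently refereed.

\end{document}
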